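\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{st}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\lf}{\mathfrak l}
\newcommand{\uf}{\mathfrak u}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\epf}{\ \ $\Box$\medskip}

\begin{document}
\title{The characteristic classes of connections which are flat up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Crainic \cite{Cr1} attached classes $u_{2p-1}(E)$ in Lie algebroid cohomology to a super-complex $(E,\partial)$ with a connection which is flat up to homotopy. They extend the classes of flat vector bundles \cite{BL,KT}, and for the adjoint representation they give the intrinsic classes of Fernandes \cite{Fe,CF}. This note strengthens that construction in three ways.
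\begin{itemize}
\item There is a second family of homotopy invariant classes, $v_{2p}(E)$, of even degree. No polynomial relation holds among the $u$'s and $v$'s (Theorem \ref{even}).
\item There are no others. Once the Euler characteristic of $E$ is fixed, every homotopy invariant class given by a natural differential form is a unique polynomial in the $u$'s and $v$'s. For $\Z$-graded complexes, and for the representations up to homotopy of \cite{AC1}, it is a unique polynomial in the $u$'s (Theorem \ref{class}).
\item For Lie groupoids, all these classes lift canonically to differentiable cohomology, with no assumption on the source fibers (Theorem \ref{integ}).
\end{itemize}

Since \cite{Cr1}, the odd classes have been constructed for flat superconnections \cite{GM,Me1}, and the intrinsic ones have been proved Morita invariant \cite{Fr}. The closest classification we know is that of Lyakhovich, Mosman and Sharapov \cite{LMS}, which concerns universal tensor polynomials built from a homological vector field. Lifts to groupoids were known for strict representations \cite{Cr2,Sa}. Up to homotopy, Mehta \cite{Me2} treated degree one and asked for the higher classes. Theorem \ref{integ} answers his question.

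Several tools are borrowed. The study of natural forms follows Freed and Hopkins \cite{FH}. The separation of a cohomological problem into a formal part and a flat part is used, for instance, in \cite{MZ}. Lemma \ref{unif} adapts the curve lemmas of \cite{KM}, and Lemma \ref{join} is a smooth version of Milnor's join.

Two questions remain open here. We do not know whether every natural cohomology class comes from a natural form. Also, our examples with $v_{2p}\ne0$ have null-homotopic curvature, as allowed in \cite{Cr1} after the proof of its Theorem 2; we do not know one in which a non-linear connection has curvature exactly zero.

\section*{Representations and natural forms}

Let $\g$ be a Lie algebroid over $M$, with complex of forms $C^*(\g)$. Vector bundles are over a fixed field $\K=\R$ or $\mathbb C$. A form with values in the maps between two complexes is {\it null-homotopic} if it equals $[\partial,\eta]$ for a smooth form $\eta$, the graded commutator being taken on values. By partitions of unity, this is a local property.

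By a {\it representation} we mean a complex $(E,\partial)$ with a linear $\g$-connection $\nabla$ which preserves degrees, commutes with $\partial$, and has curvature
\[ R=[\partial,K] \]
for some $2$-form $K$. Two connections are {\it equivalent} if their difference is null-homotopic. The curvature of $\nabla+[\partial,\eta]$ is
\begin{equation}\label{curv}
R+[\partial,\ d_\nabla\eta+\eta\wedge[\partial,\eta]] .
\end{equation}
By (\ref{curv}) and \cite[Lemma 3]{Cr1}, a flat connection up to homotopy determines a representation up to equivalence. (A non-linear homotopy between linear forms can be made linear by evaluating it on local frames.) We treat three types of objects:
\begin{enumerate}[(I)]
\item representations on $\Z_2$-graded complexes, as in \cite{Cr1};
\item representations on bounded $\Z$-graded complexes;
\item flat superconnections $\partial+\nabla+A_2+A_3+\dots$ on bounded $\Z$-graded bundles, with $A_j\in C^j(\g;\End^{1-j}E)$, as in \cite{AC1}.
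\end{enumerate}
In types I and II, $K$ is not part of the data. In type III we write $K$ for $(A_2,A_3,\dots)$, and forgetting it gives an object of type II. A vector bundle $W$ with any connection gives an object $D^j(W)$ of each type: put $W$ in degrees $j$ and $j+1$, with $\partial$ the identity from the first copy to the second.

Fix a type. A {\it natural form} assigns a real form $\alpha(E,h)\in C^k(\g)$ to each Lie algebroid $\g$ and each object $E$ with a metric $h$ (the different degrees being orthogonal). It must be compatible with isometric bundle isomorphisms and with pull-back along all Lie algebroid morphisms. Nothing else is assumed. A {\it characteristic class} is the cohomology class $c(E)$ of a closed natural form. It is {\it stable} if $c(E\oplus D^j(W))=c(E)$ always holds.

The restrictions of a closed form on $\g\times T\R$ to the slices $\g\times\{t\}$ are cohomologous. So $c(E)$ is independent of $h$. By (\ref{curv}), in types I and II it depends only on the equivalence class of $\nabla$.

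A {\it homotopy equivalence of representations} is a homotopy equivalence of complexes $f$ such that $\nabla'f-f\nabla$ is null-homotopic. Homotopy invariant classes are clearly stable. The converse also holds.

\begin{lem}\label{transfer}
Let $E$ be a representation and $f:E\to E'$ a homotopy equivalence of complexes. Up to equivalence, there is a unique connection on $E'$ making $f$ a homotopy equivalence of representations. Stable classes take the same values on $E$ and $E'$.
\end{lem}

\pf We may assume $M$ connected. An acyclic complex has $\partial$ of constant rank, so it is a sum of complexes $D^j(W_j)$. Let $C'$ be the cone of the identity of $E$. The map $E\to E'\oplus C'$ given by $f$ and the inclusion is injective and a homotopy equivalence. Its cokernel $C$ is acyclic, and lifting the $W_j$ gives $E\oplus C\cong E'\oplus C'$.

Give $C$ a connection commuting with $\partial$, and let $\nabla'$ be the $E'\to E'$ component of the connection on $E\oplus C$. The components between $E'$ and $C'$ are null-homotopic, which proves existence. A form with values in chain endomorphisms of $E\oplus C$ is null-homotopic exactly when its $E\to E'$ component is. So for any admissible $\nabla'$ the connections on $E\oplus C$ and $E'\oplus C'$ are equivalent. This gives the other two assertions.\epf

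\section*{Even characteristic classes}

For a vector bundle $W$ with a connection and a metric, let $\nabla^h$ be the adjoint connection, and put $y_p(W)=i^{p+1}cs_p(\nabla,\nabla^h)$. Here $cs_p$ is the Chern--Simons form of $\Tr(R^p)$ along the affine path. By \cite[Lemmas 2 and 5]{Cr1}, $y_p(W)$ is real and
\begin{equation}\label{dy0}
dy_p(W)=2\Im\big(i^p\Tr R^p\big).
\end{equation}
For a representation $E$ write $y^j_p=y_p(E^j)$. Crainic's class $u_{2p-1}(E)$ is represented by $\sum_j(-1)^jy^j_p$.

The spaces $B^j_x=\partial(E^{j-1}_x)$ need not form a vector bundle. However, $R$ preserves them, so we can define, one point at a time,
\[ b^j_p=i^p\Tr\big(R^p|_{B^j}\big),\qquad p\geq1 .\]

\begin{lem}\label{bforms}
The $b^j_p$ are smooth closed forms, and $dy^j_p=2\Im(b^j_p+b^{j+1}_p)$.
\end{lem}

\pf The values of $\partial K$ map $E^j$ into $B^j$ and agree with those of $R$ on $B^j$. Hence $b^j_p=i^p\Tr((\partial K)^p|_{E^j})$, which is smooth. On the dense open set where $\partial$ has locally constant rank, $B^j$ is a parallel subbundle and $b^j_p$ is one of its Chern--Weil forms. So $db^j_p=0$ everywhere. Finally, $R$ acts as zero on cohomology, and $\partial$ identifies $E^j/\ker\partial$ with $B^{j+1}$. Thus $i^p\Tr(R^p|_{E^j})=b^j_p+b^{j+1}_p$, and (\ref{dy0}) applies.\epf

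For $E$ of type I we define
\[ v_{2p}(E)=[\,2\Im b^1_p\,]\in H^{2p}(\g).\]
If $\K=\R$, then $y^j_p$ and $\Im b^j_p$ vanish for even $p$. {\it In the real case, $u_{2p-1}$ and $v_{2p}$ are therefore considered for odd $p$ only.} Polynomials are always graded commutative, with real coefficients.

\begin{st}\label{even}
\begin{enumerate}[(i)]
\item The classes $u_{2p-1}$ and $v_{2p}$ are additive on direct sums and invariant under homotopy equivalence.
\item If $E$ comes from a $\Z$-graded complex, then $v_{2p}(E)=0$.
\item If $\partial$ has constant rank, then $v_{2p}(E)=0$ and $u_{2p-1}(E)=u_{2p-1}(H(E,\partial))$.
\item No nonzero polynomial in the $u$'s and $v$'s vanishes on all representations of type I with a given Euler characteristic. The same holds for the $u$'s in types II and III.
\end{enumerate}
\end{st}

The formula for $u_{2p-1}$ in (iii) is the one expected in \cite{Cr1}. For (iv) we need examples. A {\it cycle} of $\g$ is a continuous functional on $C^k(\g)$ which vanishes on exact forms.

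\begin{lem}\label{examples}
For each $p$ (odd if $\K=\R$), there is a flat vector bundle whose class $u_{2p-1}$ is nonzero on a cycle, and a representation of type I whose class $v_{2p}$ is nonzero on a cycle.
\end{lem}

\pf The first claim is classical. For $p=1$ take a line bundle on the circle with holonomy $2$. For $p>1$ take the quotient of the symmetric space of $SL_p(\K)$ by a torsion-free cocompact lattice \cite{Bo}, with its standard flat bundle. There $y_p$ is a nonzero invariant form, hence harmonic and not exact.

The reduced $K$- or $KO$-class of a flat bundle is torsion, by Chern--Weil theory. After taking a multiple and adding a trivial flat bundle, we may thus assume that the underlying bundle is trivial. Now pass to a tubular neighborhood in Euclidean space. We get an open set $O\subset\R^m$, a flat connection $d+\theta_0$ on $O\times\K^l$, and a smooth singular cycle $\sigma$ in $O$ with $\int_\sigma y_p(\theta_0)\ne0$. Choose a chain $\Sigma$ in $\R^m$ with boundary $\sigma$.

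Let
\[ M=(O\times\R)\cup\big(\R^m\times(\R\setminus0)\big), \]
with coordinates $(z,x)$. Let $\g$ be the Lie algebroid with frame $\partial/\partial z_1,\dots,\partial/\partial z_m$, $x^2\partial/\partial x$ (a $b^2$-tangent bundle \cite{Sc}). Choose a function $\chi$ on $M$, supported in $O\times\R$, and equal to $1$ near the closed set $(O\times0)\cup(\operatorname{supp}\sigma\times[-1,1])$. Put $\theta=\chi\theta_0$. Let $a(x)=e^{-1/x}$ for $x>0$ and $a(x)=0$ otherwise. On $E^0=E^1=M\times\K^l$ set
\[ \partial|_{E^0}=a(x),\qquad \partial|_{E^1}=a(-x),\qquad
\nabla|_{E^0}=d+\theta+\frac{dx}{x^2},\qquad \nabla|_{E^1}=d+\theta .\]
Then $\partial^2=0$ and $\nabla\partial=\partial\nabla$. The curvature vanishes near $x=0$, and $E$ is acyclic where $x\neq0$. So the curvature is null-homotopic.

Write forms as $\phi=\phi_0+x^{-2}dx\wedge\phi_1$, with no $dx$ in $\phi_0,\phi_1$. Define
\[ \ell(\phi)=\int_\Sigma\phi_0|_{x=1}-\int_\Sigma\phi_0|_{x=-1}-I\Big(\int_\sigma\phi_1\Big),
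\qquad I(f)=\int_{-1}^1\frac{f(x)-f(0)-xf'(0)}{x^2}\,dx .\]
Since $I(x^2f')=f(1)-f(-1)$, Stokes' formula shows that $\ell$ is a cycle. The form $2\Im b^1_p$ equals $dy_p(\theta)$ for $x>0$. It vanishes for $x\le0$, and also near $\operatorname{supp}\sigma\times[-1,1]$. Hence $\ell(v_{2p})=\int_\sigma y_p(\theta_0)\neq0$.\epf

\noindent{\it Proof of Theorem \ref{even}:} (i) The forms are additive. The connection of $D^j(W)$ is equivalent to one coming from a metric connection on $W$, and for that one the forms $y_p$ and $\Im b_p$ vanish. So the classes are stable, and Lemma \ref{transfer} applies.

(ii) In the $\Z$-grading, $b^j_p=0$ for $j\ll0$. By Lemma \ref{bforms} and induction, every $\Im b^j_p$ is exact.

(iii) Here $E$ is homotopy equivalent to $H(E,\partial)$, with zero differential and the induced connection.

(iv) Let $P\neq0$ be a homogeneous polynomial, and let $c_1\cdots c_r$ be a monomial of $P$ with the largest number of factors. Let $(\g_s,E_s,\ell_s)$ be the example of Lemma \ref{examples} for the generator $c_s$. Consider $E=\bigoplus E_s$ over $\prod\g_s$. The tensor product of distributions $\ell=\bigotimes\ell_s$ is a cycle, since products of forms span a dense subspace.

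Expand $P(E)$ by additivity. A term contributes to $\ell(P(E))$ only if each $\g_s$ receives a factor. Each then receives exactly one, of the same degree as $c_s$. There is at most one generator in each degree, so only $c_1\cdots c_r$ contributes. Repeated generators are even, so its contributions do not cancel, and $\ell(P(E))\ne0$. Adding trivial representations adjusts the Euler characteristic.\epf

\section*{The classification of characteristic classes}

\begin{st}\label{class}
Let $c$ be a stable characteristic class and let $e\in\Z$.
\begin{enumerate}[(i)]
\item In type I there is a unique polynomial $P$ such that $c(E)=P(u(E),v(E))$ for all $E$ of Euler characteristic $e$.
\item In types II and III there is a unique polynomial $P$ such that $c(E)=P(u(E))$ for all $E$ of Euler characteristic $e$.
\end{enumerate}
\end{st}

We first show that natural forms are given by pointwise formulas. We then expand these at $\partial=0$, treat each term by invariant theory, and prove that the Taylor series determines the class.

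Fix a graded vector space $V$ with a metric. Let $L$ be its group of degree-preserving automorphisms and $U\subset L$ the subgroup of isometries, with Lie algebras $\lf$ and $\uf$. Let $\N$ be the cone of differentials on $V$. A {\it plot} is a smooth map from an open set of a Euclidean space to $\End V$ with values in $\N$. A function on $\N$ is {\it smooth} if its composite with every plot is smooth.

An object is {\it framed} if $E=M\times V$; then $\nabla=d+\theta$. Let $\mathcal W$ be the algebra of forms defined for framed objects and compatible with pull-back. Let $\mathcal S$ be the free graded commutative algebra on the real coordinates of $K$, and $\{m_I\}$ the monomial basis of $\Lambda\lf^*\otimes\mathcal S$.

\begin{lem}\label{formula}
Each $\alpha\in\mathcal W$ is given by a unique formula
\begin{equation}\label{form}
\alpha=\sum_I f_I(\partial)\,m_I(\theta,K),\qquad f_I\in C^\infty(\N).
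\end{equation}
Moreover $\mathcal W=\Lambda\lf^*\otimes\F$, where $\F\subset C^\infty(\N)\otimes\mathcal S$ is an $L$-submodule. In types I and II, $\F$ consists of the elements which depend on $K$ only through $[\partial,K]$. In type III it is the whole space.
\end{lem}

\pf Let $k=\deg\alpha$. Over a leaf, $\g$ is locally the product of a tangent bundle and a Lie algebra \cite{Mk}. Using a Maurer--Cartan form, we get for each $x\in M$ a morphism $TB\to\g$ which maps $T_0B$ onto $\g_x$. Here $B$ is a ball in $\R^m$, and we may take $m\geq k$. So it suffices to prove (\ref{form}) for $TB$ at $0$.

In types I and II, radial parallel transport puts a framed object, near $0$, in the form
\[ e^{-\xi}\,(\partial+d+[\partial,\eta])\,e^{\xi},\qquad \partial\in\N\text{ constant},\quad \xi(0)=0,\quad\eta(0)=0 .\]
Indeed, in the parallel frame one can take $\eta_z=\int_0^1t\,\iota_zK_{tz}\,dt$. In type III, parallel transport in $t$ for the pull-back under $(t,z)\mapsto tz$ gives instead the form $\Phi^{-1}(\partial+d)\Phi$. Here $\Phi=(1+\eta)e^\xi$ and $\eta\in\bigoplus_{j\ge1}\Omega^j(B;\End^{-j}V)$, again with $\xi$ and $\eta$ zero at $0$. In all cases
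\[ \theta(0)=d\xi(0),\qquad K(0)=d\eta(0),\]
and conversely every triple $(\partial,\xi,\eta)$ defines an object.

Let $T(\partial,\zeta)$ be the value of $\alpha$ at $0$, where $\zeta=(\xi,\eta)$. A smooth family of triples indexed by a manifold $S$ is an object over the Lie algebroid $TB\times S$. So $T$ is smooth along such families. The dilations $\delta_\epsilon$ of $B$ give $T(\partial,\delta_\epsilon^*\zeta)=\epsilon^kT(\partial,\zeta)$.

If $\zeta$ and $\zeta'$ have the same $k$-jet, then $\delta_\epsilon^*(\zeta'-\zeta)=\epsilon^{k+1}\rho_\epsilon$ for a smooth family $\rho_\epsilon$. Smoothness of $T(\partial,\delta_\epsilon^*\zeta+s\rho_\epsilon)$ in $(\epsilon,s)$ gives $\epsilon^k(T(\partial,\zeta')-T(\partial,\zeta))=O(\epsilon^{k+1})$. So $T$ depends only on the $k$-jet. It is smooth and homogeneous for positive weights, hence a polynomial in the jet, with coefficients smooth in $\partial$.

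This polynomial is $GL_m(\R)$-equivariant. Up to a scalar, the only equivariant map $(\R^{m*})^{\otimes k}\to\Lambda^k\R^{m*}$ is alternation. Alternation kills derivatives of order at least two, and retains only the exterior derivative in order one. Hence $T$ is a combination of wedge products of entries of $d\xi(0)$ and $d\eta(0)$, which is (\ref{form}).

These entries are arbitrary, so the coefficients are unique. Restriction to $\R^k$ shows that they are independent of $m$. Finally, a formula (\ref{form}) defines an element of $\mathcal W$ exactly when it does not depend on the choice of $K$ in types I and II. This is a separate condition on the coefficient of each monomial in $\theta$.\epf

For $t>0$, let $t\cdot E$ be obtained by replacing $\partial$ by $t\partial$ and $K$ by $K/t$ (in type III, $A_j$ by $t^{1-j}A_j$). This multiplies $m_I$ by $t^{-n_I}$, where $0\le n_I\le\deg m_I$. So $\alpha(t\cdot E)$ has a Laurent expansion $\sum_wt^w\alpha_w(E)$ at $t=0$. Explicitly,
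\[ \alpha_w=\sum_If_{I,w+n_I}\,m_I ,\]
where $f_{I,l}(\partial)$ is the coefficient of $t^l$ in the Taylor series of $f_I(t\partial)$. We call $\alpha_w$ the part of {\it weight} $w$. The map $\alpha\mapsto\alpha_w$ commutes with $d$ and with changes of frame.

Say that $V$ is {\it $n$-large} if it is concentrated in an interval $J$ of at least two degrees ($J=\Z_2$ in type I), and $\dim V^j\geq2n$ for $j\in J$.

\begin{lem}\label{invariants}
\begin{enumerate}[(i)]
\item In each degree, the weight space $\F_w$ is a finite-dimensional semisimple $\lf$-module.
\item $\F_w^{\,\lf}=0$ for $w\ne0$.
\item If $V$ is $n$-large, then in degrees $\le2n$ the algebra $\F_0^L$ is free on the nonzero forms among $\Re b^j_p$ and $\Im b^j_p$, where $j-1,j\in J$.
\end{enumerate}
\end{lem}

\pf (i) It suffices to treat the space of smooth functions $f$ on $\N$ which are homogeneous of degree $l$. Such an $f$ is a polynomial on each linear subspace contained in $\N$. An affine line in the closed cone $\N$ spans such a subspace, so $f$ is a polynomial of degree $\leq l$ on the line.

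Every differential can be written $g(\sum c_a\partial_a)g^{-1}$. Here the $\partial_a$ are the matrix units in one of finitely many normal forms, and $g$ is a product of a fixed sequence of elementary matrices $1+t_bX_b\in L$. This expression is affine in each real coordinate of $(c,t)$ separately. So $f$ becomes a polynomial of bounded degree in $(c,t)$, and the space is finite-dimensional.

The center of $L$ rescales the components $\partial^j=\partial|_{V^j}$. The function $f(\sum z_j\partial^j)$ is a polynomial in the $z_j,\bar z_j$, so the center acts semisimply. As $\lf$ is reductive, (i) follows.

(ii), (iii) Let $f\in\F^{\,\lf}$ and fix $\partial$. We claim that $f$ has weight zero and that, if $f\in\F^L$, then
\begin{equation}\label{Q}
f(\partial,K)=Q\big((R|_{B^j})_j\big)
\end{equation}
for an invariant polynomial $Q$ on $\bigoplus_j\mathfrak{gl}(B^j)$.

In type I, $f(\partial,\cdot)$ is a polynomial in $R=[\partial,K]$. For a dense set of $R$, the restrictions to $B^0$ and $B^1$ are invertible with disjoint spectra. The generalized eigenspaces of such an $R$ split the complex as $D^1(B^0)\oplus D^0(B^1)\oplus H$, with $R=\partial=0$ on $H$. So $(\partial,R)$ is determined up to conjugacy by the $R|_{B^j}$. Also, multiplying $B^0\oplus B^1$ by $t$ conjugates $(\partial,R)$ to $(t\partial,R)$. The claim follows by density.

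In types II and III, $t\cdot E$ is the conjugate of $E$ by $t^{\deg}$, so $f$ has weight zero. Split $V^j=B^j\oplus H^j\oplus C^j$ with $\partial H^j=0$ and $\partial:C^j\cong B^{j+1}$. The one-parameter group with weights $2j-1$, $2j$, $2j+1$ on these summands fixes $\partial$. On maps of negative degree all its weights are $\leq0$, and they are zero only on the blocks $B^j\to C^{j-1}$. So $f(\partial,\cdot)$ involves only these blocks. Up to sign, $\partial$ identifies them with the $R|_{B^j}$. This proves the claim, and (ii).

By $L$-invariance, $Q=Q_r$ depends only on the ranks $r=(\dim B^j)_j$. Let a rank one summand of $\partial$ tend to zero, with $K$ fixed and zero on that summand. Continuity shows that $Q_{r'}$ is the restriction of $Q_r$ whenever $r'\le r$. Invariant polynomials on $\mathfrak{gl}_s(\K)$ are generated by the real and imaginary parts of traces of powers, freely in polynomial degrees $\le s$. So if $\deg f\le2n$, then $Q_r$ is determined by $Q_{\min(r,n)}$, hence by $Q_{(n,\dots,n)}$. These last ranks occur because $V$ is $n$-large. Thus all the $Q_r$ are one and the same polynomial in the traces, and this polynomial is unique.\epf

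By using local orthonormal frames, the natural forms for objects with fiber $V$ are the elements of $\mathcal W$ invariant under $U$-valued changes of frame. They form the complex
\[ \A=\big(\Lambda(\lf/\uf)^*\otimes\F\big)^U .\]

\begin{lem}\label{formal}
The complex $\A_w$ is acyclic for $w\ne0$. If $V$ is $(k+1)$-large, then each class in $H^k(\A_0)$ is a polynomial in the $u_{2p-1}$, the $\Re b^j_p$ and, in type I, the $v_{2p}$.
\end{lem}

\pf Filter $\A_w$ by the degree in $\F$. We have $d\theta=-\theta\wedge\theta+R$, and the entries of $R$ lie in $\F$. Let $f\in\F_w$, and change frames by $g:M\to L$. At a point where $g=1$, this adds $dg$ to $\theta$ and $dg\cdot f$ to $df$. Hence $df-\theta\cdot f\in\F$.

The first page of the spectral sequence is therefore the relative Lie algebra cohomology $H(\lf,U;\F_w)$. Nontrivial irreducible finite-dimensional modules have no $(\lf,\uf)$-cohomology, by Wigner's lemma \cite[I.4.1]{BW}. So this page is
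\[ \big(H(\lf,\uf)\otimes\F_w^{\,\lf}\big)^{\pi_0U}, \]
which vanishes for $w\ne0$.

Now let $w=0$ and $n=k+1$. In degrees $<2n$, $H(\lf,\uf)$ is the exterior algebra on the $U$-invariant forms $\Tr(\omega_j^{2p-1})$, where $\omega_j$ is the self-adjoint part of $\theta|_{V^j}$ and $p$ is odd if $\K=\R$. This is the classical cohomology of the compact duals $U(s)$ and $U(s)/SO(s)$; see \cite{KT}. Modulo terms containing $R$, $y^j_p$ is a nonzero multiple of $\Tr(\omega_j^{2p-1})$.

Consider the free algebra on the nonzero forms among $y^j_p$, $\Re b^j_p$, $\Im b^j_p$, with the differential of Lemma \ref{bforms}. By Lemma \ref{invariants}, its map to $\A_0$ is an isomorphism on first pages in degrees $<2n$, hence on $H^k$. Its differential is linear on generators. In type I, $dy^0_p=dy^1_p=2\Im(b^0_p+b^1_p)$, so $y^0_p-y^1_p$ and $\Im b^1_p$ survive. In types II and III, all the $\Im b^j_p$ are boundaries, and only the alternating sum of the $y^j_p$ survives. The $\Re b^j_p$ survive in all types.\epf

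It remains to pass from Taylor series to forms. In type I the scaling of $\partial$ is not induced by a change of frame, so we use a non-linear substitute. This requires an estimate.

\begin{lem}\label{unif}
Let $f\in C^\infty(\N)$ satisfy $f(t\partial)=O(t^N)$ for each $\partial$, where $N\ge1$. Let $\Psi$ be a set of plots on the unit ball of $\R^m$ which is bounded in every $C^r$-norm. Then for each $r$, and all sufficiently small $\epsilon>0$,
\[ \sup_{\psi\in\Psi}\big|D^r(f\circ\epsilon\psi)(0)\big|\le\epsilon^{N/3}.\]
\end{lem}

\pf Otherwise there are $\epsilon_n\le4^{-n}$ and $\psi_n\in\Psi$ violating the bound. We may assume $m\geq 1$. The balls with centers $z_n=(1/n,0,\dots,0)$ and radii $\delta_n=1/(4n^2)$ are disjoint. Let $\chi$ be a bump function on the unit ball, equal to $1$ near $0$. Then
\[ \psi(z)=\sum_n\sqrt{\epsilon_n}\,(\chi\psi_n)\big((z-z_n)/\delta_n\big) \]
is smooth, and it is a plot because $\N$ is a cone. The smooth function $f(t\psi(z))$ vanishes to order $N$ along $t=0$. So its $z$-derivatives are $O(t^N)$, uniformly for bounded $z$. Evaluating at $(t,z)=(\sqrt{\epsilon_n},z_n)$ gives $\epsilon_n^{N/3}\le C\epsilon_n^{N/2}$, which is false for large $n$.\epf

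\begin{lem}\label{flat}
Let $\alpha\in\A$ be closed, and suppose that $\alpha_w=d\beta_w$ with $\beta_w\in\A_w$ for every $w$. Then $\alpha(E,h)$ is exact for every $(E,h)$.
\end{lem}

\pf Let $k=\deg\alpha$; only weights $w\geq-k$ occur. Pull $E$ back to $\g\times T\R$, with coordinate $\tau$ on $\R$. Keeping $h$ fixed, conjugate the object by $g=1+\tau^2\partial^*\partial$. Write $\tilde\gamma$ for the value of $\gamma\in\A$ on the result. Since $g\partial=\partial$, the new differential is
\[ g\partial g^{-1}=\tau^{-1}\varphi(\tau\partial),\qquad \varphi(X)=X(1+X^*X)^{-1}.\]
The map $\varphi$ and all its derivatives are bounded. Indeed, $\varphi(X)$ is a block of $\frac12((Y+i)^{-1}+(Y-i)^{-1})$, where $Y$ is the self-adjoint matrix with off-diagonal blocks $X$ and $X^*$.

Exhaust $M$ by compact sets $M_r$. Let $\|\cdot\|_r$ be a $C^r$-norm on $M_r$, taken at fixed $\tau$. Put $\kappa_r=r+k(2r+2)$. We claim that if $\deg\gamma\le k$ and $\gamma_w=0$ for $w<N$, with $N\geq1$, then
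\begin{equation}\label{decay}
\|\tilde\gamma\|_r=O(\tau^{\kappa_r-N/3})\qquad(\tau\to\infty).
\end{equation}
Use (\ref{form}) in a chart and an orthonormal frame. As $|g^{-1}|\leq1$, the new $\theta$ and $K$ have $C^r$-norms $O(\tau^{2r+2})$. For $x$ in a compact set and $\tau$ large, the plots $z\mapsto\varphi(\tau\,\partial(x+z/\tau))$ are bounded in every $C^r$-norm. The coefficients $f_I$ of $\gamma$ satisfy the hypothesis of Lemma \ref{unif}. With $\epsilon=1/\tau$, that lemma bounds the $C^r$-norm of $f_I(g\partial g^{-1})$ by $O(\tau^{r-N/3})$. This proves (\ref{decay}).

By (\ref{decay}) we can choose $T_w\ge\max(w,1)$ such that, for $w\geq1$,
\[ \|\tilde\alpha_w\|_r+\|\tilde\beta_w\|_r\le2^{-w}\tau^{\kappa_r+1-w/3}\qquad(r\le w,\ \tau\ge T_w).\]
Let $\chi_w(\tau)=\chi(\tau-T_w)$, where $\chi$ is smooth, $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. The sum in
\[ \rho=\tilde\alpha-d\sum_w\chi_w\tilde\beta_w \]
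is locally finite. The form $\rho$ is closed and restricts to $\alpha(E,h)$ at $\tau=0$. For each $N$ and large $\tau$,
\[ \rho=\Big(\tilde\alpha-\sum_{w<N}\tilde\alpha_w\Big)-\sum_{w\ge N}\big(\chi_w\tilde\alpha_w+d\chi_w\wedge\tilde\beta_w\big).\]
So $\|\rho\|_r=O(\tau^{\kappa_r+1-N/3})$ for all $N>r$. Write $\rho=\rho_0+d\tau\wedge\rho_1$. Closedness gives $\partial\rho_0/\partial\tau=d_\g\rho_1$, and therefore $\alpha(E,h)=-d\int_0^\infty\rho_1\,d\tau$. The integral converges in every norm $\|\cdot\|_r$.\epf

\noindent{\it Proof of Theorem \ref{class}:} Let $c$ be given by $\alpha$, of degree $k$. Let $V$ be $(k+1)$-large. By Lemma \ref{formal}, Lemma \ref{flat} applies to $\alpha-\alpha_0$. So on objects with fiber $V$ we have $c=P(u,v,a)$ for a polynomial $P$. Here $a$ is the list of classes $[\Re b^j_p]$, and $v$ is absent in types II and III.

We now eliminate $a$. Let $E$ have any fixed fiber, concentrated in an interval $J$ of at least two degrees. Let $X$ be a product of Grassmannians of $(2k+2)$-planes in spaces of large dimension, one for each $j$ with $j,j+1\in J$. Let $W_j$ be the tautological bundles. The object $E\oplus\bigoplus D^j(W_j)$ over $\g\times TX$ has $(k+1)$-large fiber. By stability,
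\[ c(E)=P\big(u(E),v(E),a(E)+a'\big)\quad\text{in }H^k(\g\times TX),\]
where $a'$ consists of nonzero multiples of the Chern or Pontryagin characters of the $W_j$. The monomials in $a'$ of degree $\le k$ are linearly independent in $H^*(X)$. Expand in $a'$ and integrate over cycles of $X$. This shows that all derivatives of $P$ of positive order in $a$ vanish at $(u(E),v(E),a(E))$. Taylor's formula then gives $c(E)=P(u(E),v(E),0)$.

Thus, for each fiber, the polynomials of degree $k$ in $u,v$ which compute $c$ form a nonempty finite-dimensional affine space. By stability, this space can only shrink when we add $D^j(\K)$ to the fiber. Any two fibers of Euler characteristic $e$ become isomorphic after such additions. So a space of minimal dimension is contained in all the others, which proves existence. Uniqueness is Theorem \ref{even}(iv).\epf

\section*{Application to Lie groupoids}

Let $G$ be a Hausdorff Lie groupoid over $M$, with source $s$, target $t$ and Lie algebroid $\g$. Let $\mathrm{VE}:H^*_d(G)\to H^*(\g)$ be the van Est map. Following \cite{Me2}, but allowing $\Z_2$-gradings, a {\it weak representation} is a complex $E$ with a chain map $\lambda:s^*E\to t^*E$ which is the identity at units and satisfies
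\[ \lambda_g\lambda_h-\lambda_{gh}=[\partial,\kappa(g,h)] \]
for some smooth $\kappa$. The unital representations up to homotopy of \cite{AC2} are examples.

Near the units $\lambda$ is invertible. For a path $g_\epsilon$ in $s^{-1}(x)$ which leaves $1_x$ with velocity $X$, put
\[ \nabla_X\sigma=\frac{d}{d\epsilon}\Big|_0\lambda_{g_\epsilon}^{-1}\sigma(t(g_\epsilon)).\]
This is a $\g$-connection commuting with $\partial$. The covariant derivative of $\lambda$ along the source fibers is $\frac d{d\epsilon}|_0\lambda_{g_\epsilon}^{-1}\lambda_{g_\epsilon h}$, which is null-homotopic. Differentiating again and restricting to the units shows that $R$ is null-homotopic. So $E$ is a representation of $\g$. Similarly, a chain map which commutes with $\lambda$ up to homotopy commutes with $\nabla$ up to homotopy.

To transport such objects along Morita equivalences, we allow them to be defined locally. Chain maps modulo homotopy form a sheaf. A {\it local complex} consists of complexes $E_i$ of bounded rank on the sets of an open cover, and homotopy classes of chain maps $f_{ij}:E_j\to E_i$ with $f_{ii}=1$ and $f_{ij}f_{jl}=f_{il}$. Pull-backs and isomorphisms are defined as usual for such gluing data; in particular homotopy equivalences are isomorphisms.

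A {\it local representation} of $\g$ is a local complex whose $E_i$ are representations and whose $f_{ij}$ are homotopy equivalences of representations. A {\it local representation} of $G$ is a local complex with a multiplicative isomorphism $\lambda:s^*E\to t^*E$. Over each set of the cover, $\lambda$ has a representative which is the identity at units. So a local representation of $G$ differentiates to one of $\g$.

\begin{st}\label{integ}
The classes $u_{2p-1}$ and $v_{2p}$ extend naturally to local representations of Lie algebroids. With this extension, there is exactly one way to assign classes
\[ \hat u_{2p-1}(E)\in H_d^{2p-1}(G),\qquad \hat v_{2p}(E)\in H_d^{2p}(G) \]
to isomorphism classes of local representations of Hausdorff Lie groupoids, so that they commute with pull-back along groupoid morphisms and
\[ \mathrm{VE}(\hat u_{2p-1}(E))=u_{2p-1}(E),\qquad \mathrm{VE}(\hat v_{2p}(E))=v_{2p}(E).\]
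In particular they are defined for all weak representations, and are homotopy and Morita invariant.
\end{st}

The first of the next two lemmas gives the extension. The second replaces $G$ by a groupoid for which VE is invertible in the degree we need.

\begin{lem}\label{local}
The classes $u_{2p-1}$ and $v_{2p}$ extend to isomorphism classes of local representations of Lie algebroids, compatibly with pull-back.
\end{lem}

\pf The base has finite covering dimension, so we may assume that the cover $\{M_i\}$ is finite and the bundles $E_i$ are trivial. Choose functions $\phi_i,\chi_i$ supported in $M_i$, with $\sum\phi_i^2=1$ and $\chi_i=1$ near $\operatorname{supp}\phi_i$. The complexes $(E_i,\chi_i\partial)$ extend to $M$. Let $F$ be their sum. With representatives of the $f_{ij}$, the matrix $e=(\phi_i\phi_jf_{ij})$ is a chain endomorphism of $F$ with $e^2\simeq e$. Over $M_l$, the column $(\phi_if_{il})$ and the row $(\phi_jf_{lj})$ have composites homotopic to $1_{E_l}$ and to $e$.

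For $0<r<1$, let $M(r)$ be the open set where $e$ has no eigenvalue on the circle $|z-1|=r$. Over it, let $F_r$ be the spectral subcomplex for the inside of the circle. By holomorphic functional calculus, the projection onto $F_r$ differs from $e$ by $e^2-e$ times a chain map. So $F_r$ is homotopy equivalent to each $E_l$, compatibly with the $f_{ij}$. By Lemma \ref{transfer}, it carries a distinguished equivalence class of connections. For $r\leq r'$ we have a spectral splitting $F_{r'}=F_r\oplus C$. The complex $C$ is acyclic, since $e^2-e$ is invertible on it.

Take a locally finite cover by closed sets $Z_a\subset M(r_a)$. We want a metric and a distinguished connection on $F_{r_a}$ near $Z_a$ with the following property: near $Z_a\cap Z_b$, for $r_a\le r_b$, the splitting $F_{r_b}=F_{r_a}\oplus C$ is orthogonal and parallel, and the connection on $C$ is metric. We choose in turn:
\begin{enumerate}[(a)]
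\item metrics making these splittings orthogonal, which fixes a complement $(\partial C)^\perp$ in each $C$;
\item new metrics which keep all these summands orthogonal and make $\partial:(\partial C)^\perp\to\partial C$ isometric;
\item the connections.
\end{enumerate}
Near a point $x$, the radii $r_a$ with $x\in Z_a$ cut out a splitting $F_r\oplus C_1\oplus\dots\oplus C_q$. Each step can be solved there one summand at a time. Each step imposes convex conditions, so a partition of unity gives a global solution.

The forms representing $u_{2p-1}$ and $v_{2p}$ are additive and vanish on each $C$. So the forms of the $F_{r_a}$ glue to closed forms on $M$.

All these choices can be pulled back, so it remains to see that the classes do not depend on them. For fixed $(F,e)$, two sets of choices extend over $M\times\R$ from the slices $0$ and $1$. To see this, repeat (a)--(c) with the closed sets $Z_a\times(-\infty,\frac23]$ and $Z'_b\times[\frac13,\infty)$. Two pairs $(F,e)$ coming from isomorphic local representations are joined by using both covers, with the functions $\phi_i\cos t$ and $\phi'_j\sin t$. At $t=0$ and $t=\pi/2$ this only adds a summand on which $e=0$, which does not change $F_r$. Finally, for a global $E$ we may take $F=E$ and $e=1$.\epf

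\begin{lem}\label{join}
For each $N$ there is a finite-dimensional principal $G$-bundle $P\to X$ whose moment map $\mu:P\to M$ is a surjective submersion, and whose $\mu$-fibers have no reduced homology in degrees $\le N$.
\end{lem}

\pf Consider principal bundles whose moment map is a surjective submersion; $G$ itself is one. Given two of them, $P_i\to X_i$ for $i=0,1$, we construct a third whose $\mu$-fibers have the homology of the joins of those of $P_0$ and $P_1$. The join of $N+2$ nonempty spaces is $N$-connected, so this suffices.

The bundle $\ker d\mu_i$ descends to a vector bundle $T_i$ on $X_i$. Pulling $P_i$ back to the total space of a vector bundle $W$ adds $W$ to $T_i$, and preserves the homotopy type of the $\mu$-fibers. So we may assume that $T_0$ and $T_1$ are trivial of the same rank $a$.

Let $Y=(P_0\times_MP_1)/G$. The submersion $q_i:Y\to X_i$ has the trivial vertical bundle $q_{1-i}^*T_{1-i}$. Embed $Y$ in $\R^l$ with $l-a>\dim Y$. The normal spaces in $\R^l$ to the fibers of $q_i$ form a stably trivial bundle on $Y$ of rank $l-a$, which is therefore trivial. Near its zero section, $(y,n)\mapsto(q_i(y),y+n)$ is an open embedding. After a radial contraction we get open embeddings
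\[ Y\times\R^{l-a}\longrightarrow X_i\times\R^l \qquad\text{over }X_i .\]
Use them to glue
\[ X_0\times\R^l\times(-\infty,-1),\qquad Y\times\R^{l-a}\times\R,\qquad X_1\times\R^l\times(1,\infty) \]
into a manifold $X$. It is Hausdorff: points with different last coordinates are separated by that coordinate, and points with the same one lie in a common piece. Since $q_i^*P_i=P_0\times_MP_1$, the principal bundles glue too.

The $\mu$-fiber over $x$ is covered by the open sets where the last coordinate is $<1$ and $>-1$. These are homotopy equivalent to the fibers $P_{0,x}$ and $P_{1,x}$. Their intersection is equivalent to $P_{0,x}\times P_{1,x}$, and the inclusions correspond to the projections. By Mayer--Vietoris, the fiber has the homology of the join.\epf

\noindent{\it Proof of Theorem \ref{integ}:} Let $c$ be one of the classes of Lemma \ref{local}, of degree $k$. Take $P$ from Lemma \ref{join} with $N\geq k$. Let $G'=(P\times_MP)/G$ be the gauge groupoid over $X$, and let $G_P$ be the pull-back of $G$ to $P$. Then $G_P$ is also the pull-back of $G'$ along $\pi:P\to X$, so we have Morita equivalences
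\[ G\stackrel{\mu}{\longleftarrow}G_P\stackrel{\pi}{\longrightarrow}G' .\]
The source fibers of $G'$ are $\mu$-fibers. We use three results of Crainic \cite[Theorems 1, 2 and 4]{Cr2}:
\begin{enumerate}[(a)]
\item Morita equivalences induce isomorphisms on $H^*_d$.
\item If the fibers of a surjective submersion have no reduced homology in degrees $\le k$, then pulling a Lie algebroid back along it induces an isomorphism on $H^k$.
\item If the source fibers of a groupoid satisfy the same condition, then VE is an isomorphism in degree $k$.
\end{enumerate}

Local representations descend along $\pi$, uniquely up to isomorphism. Indeed, given one of $G_P$, pull it back along local sections $\sigma_i$ of $\pi$. The arrows $(\sigma_i(t(g)),g,\sigma_j(s(g)))$, for $g\in G'$, give the gluing maps and the action. The arrows $(p,1,\sigma_i(\pi p))$ identify the pull-back of the result with the given object.

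So let $E'$ satisfy $\pi^*E'\cong\mu^*E$. By (a) and (c), the required properties force
\begin{equation}\label{def}
\hat c(E)=(\mu^*)^{-1}\pi^*\,\mathrm{VE}^{-1}c(E') .
\end{equation}
We take (\ref{def}) as the definition. Then $\mu^*\mathrm{VE}(\hat c(E))=\pi^*c(E')=\mu^*c(E)$, and (b) gives $\mathrm{VE}(\hat c(E))=c(E)$.

Let $\phi:H\to G$ be a morphism, and let $Q$ be a bundle for $H$ as in Lemma \ref{join}. An equivariant map $Q\to P$ induces compatible morphisms $H_Q\to G_P$ and $H'\to G'$. When such a map exists, naturality of VE and of $c$ gives $\hat c(\phi^*E)=\phi^*\hat c(E)$. In general, $Q\times_MP$ with the diagonal action is another such bundle for $H$, and it maps equivariantly to both $Q$ and $P$. This proves naturality. Taking $\phi=\mathrm{id}$ shows that (\ref{def}) is independent of $P$.\epf

The adjoint representation of $G$ \cite{AC2} differentiates to that of $\g$ \cite{AS}. Proper groupoids have no differentiable cohomology in positive degrees \cite[Proposition 1]{Cr2}. We conclude:

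\begin{cor}
For every Hausdorff integration $G$ of $\g$, the intrinsic classes $u_{2p-1}(\mathrm{Ad}(\g))$ are the van Est images of canonical classes in $H^*_d(G)$. If $G$ is proper, then $u_{2p-1}$ and $v_{2p}$ vanish on all its weak representations.
\end{cor}

\end{document}
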